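\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\OPT}{OPT}

\title{Socially Fair Clustering: Closing Centers by a Single Exchange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Anand, Makarychev, and Shan recently proved that $\ell_p$-Socially Fair Clustering has a $(17+6\sqrt6+\varepsilon)$-approximation that is fixed-parameter tractable in the number of groups $\ell$. We give a simpler proof. Like theirs, it starts from a known solution with $k+\ell$ centers and closes the extra ones. We sort the centers by the approximate group composition of their clusters. A single exchange then shows that the next center to close can be taken from a short list: the cheapest few centers of each class and their nearest neighbors. The algorithm branches on this list. It is deterministic, uses no color coding and no estimate of the optimum, and runs in time $O(1/\varepsilon)^{\ell^2}n^{O(1)}$ for every $p$.
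\end{abstract}

\section{Introduction}

\subsection{Overview}
A clustering with a small total cost can still serve one part of the population badly. \emph{Socially Fair Clustering}, proposed by \citet{ABV21} and \citet{GSV21}, therefore judges a clustering by its worst-served group. The input consists of a metric space $(X,d)$ on $n$ points, candidate centers $F\subseteq X$, an integer $k$, and a weight function $w_i\colon X\to\mathbb R_{\ge0}$ for each of $\ell$ groups. For $p\in[1,\infty)$, the task is to choose $k$ centers $S\subseteq F$ minimizing
\begin{equation}\label{eq:objective}
\val(S)=\max_{i\in[\ell]}\Bigl(\sum_{u\in X}w_i(u)\,d(u,S)^p\Bigr)^{1/p}.
\end{equation}
We call this problem $\ell_p$-Clustering and write $\OPT$ for its optimal value. With one group, it is $k$-medians for $p=1$ and $k$-means for $p=2$.

\subsection{Known results}
The case $p=1$ goes back to \citet{AGGN10}. In polynomial time, \citet{MV21} achieve the factor $O(\log\ell/\log\log\ell)^{1/p}$, which matches a hardness result of \citet{BCMN14}. With $k$ as the parameter, \citet{GJ23} give a fixed-parameter tractable (FPT) $(3+\varepsilon)$-approximation.

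\citet{GSV22} obtained a constant factor with $\ell$ extra centers. By trying all ways to close $\ell$ centers, they also obtained a constant factor with $k$ centers in time $k^\ell n^{O(1)}$. They asked whether time $f(\ell)\,n^{O(1)}$ is possible.

\citet{AMS26} answered this question affirmatively, and their proof is the only one we know of. It first shows that some $\ell$ centers can be closed cheaply, with their clusters sent to at most $\ell$ receiving centers. It separates the closed centers from the receivers by color coding \citep{AYZ95}. It then guesses $\OPT$, discretizes the vectors of reassignment costs into profiles, and guesses how many closed centers have each profile. That paper also treats local search, facility location, and a better factor for $p=1$; we do not revisit those results.

\subsection{Other related work}
For a single group, \citet{BDMMW20} give an FPT approximation scheme for $k$-medians parameterized by the number of facilities to be closed. Repeatedly closing the cheapest center is the reverse greedy algorithm analyzed by \citet{CKY06}; our algorithm is a branching version of it. Moving clients to the centers of a bicriteria solution and reclustering is a standard reduction \citep{GMMMO03}. Classifying vectors by their approximate shape appears in FPT approximation schemes for covering problems \citep{BFNST20,IJLSSU24}. Exchanging an element of the optimum for one of a few top-ranked candidates is also a familiar step; see \citet{Marx08}.

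\subsection{Our results}
We reprove the main theorem of \citet{AMS26}, with a deterministic algorithm whose parameter dependence does not involve $p$.

\begin{theorem}\label{thm:main}
For every $\varepsilon\in(0,1]$, $\ell_p$-Clustering has a deterministic $(17+6\sqrt6+\varepsilon)$-approximation algorithm with running time $O(1/\varepsilon)^{\ell^2}n^{O(1)}$.
\end{theorem}

Our contribution is a short proof of the following statement about closing centers.

\begin{theorem}\label{thm:close}
Given an instance of $\ell_p$-Clustering, a set $C\subseteq F$ of $k+t$ centers, and $\delta\in(0,1]$, a deterministic algorithm finds $S\subseteq C$ with $|S|=k$ and
\[
\val(S)\le\val(C)+2(1+\delta)\bigl(\val(C)+\OPT\bigr)
\]
in time $\bigl(2(t+1)(11/\delta)^\ell\bigr)^t\,n^{O(1)}$.
\end{theorem}

Thus a $c$-approximate solution with $k+t$ centers becomes a $(3c+2+2\delta(c+1))$-approximate solution with $k$ centers. We take the initial set $C$ from the same result that \citet{AMS26} use.

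\begin{theorem}[{\citealp[Theorem 1.1]{GSV22}}]\label{thm:gsv}
A set $C\subseteq F$ with $|C|\le k+\ell$ and $\val(C)\le(5+2\sqrt6)\OPT$ can be found in deterministic polynomial time.
\end{theorem}

This is the only clustering result that we use without proof, and it can be avoided. Appendix~\ref{sec:bicriteria} proves it directly, with $9$ in place of $5+2\sqrt6\approx9.9$. That improves the factor in Theorem~\ref{thm:main} from $17+6\sqrt6+\varepsilon\approx31.7+\varepsilon$ to $29+\varepsilon$.

\section*{Organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:overview} explains the idea. Section~\ref{sec:fpt} proves Theorems~\ref{thm:close} and~\ref{thm:main}. It does not depend on Appendix~\ref{sec:bicriteria}.

\section{Preliminaries}\label{sec:prelim}
We assume $1\le k\le|F|$ and fix an optimal solution $C^*$. For $g\colon X\to\mathbb R_{\ge0}$, let
\[
\|g\|=\max_{i\in[\ell]}\Bigl(\sum_{u\in X}w_i(u)\,g(u)^p\Bigr)^{1/p},
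\]
so that $\val(S)=\|d(\cdot,S)\|$. This quantity is monotone in $g$, and $\|g+h\|\le\|g\|+\|h\|$ by Minkowski's inequality. Inequalities between vectors are coordinatewise. As usual, we treat the numbers $d(u,v)^p$ as given, and $n^{O(1)}$ stands for a polynomial in the input size.

\section{Proof Overview}\label{sec:overview}
First move every client to its nearest center in $C$. The cost of closing a center $x$ is now a number, $d(x,S)^p$, times the weight vector of its cluster. The direction of this vector does not depend on $S$. We can therefore round it once, before making any decision, to one of a bounded number of \emph{types}. Within a type, costs are just numbers.

Suppose that a good solution closes a center $x$. We would like to close a cheaper center $y$ of the same type instead. Only two things can go wrong.
\begin{enumerate}
\item The solution sends another closed center to $y$. It closes only $t$ centers, so among the $t+1$ cheapest choices of $y$, one is free of this problem.
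\item The solution closes the nearest neighbor of $y$. Then we may as well close that neighbor next.
\end{enumerate}
So it suffices to branch on the $t+1$ cheapest centers of each type and their nearest neighbors.

From \citet{AMS26} we keep the two-stage plan, the factor $3c+2$, the use of discretization, and the observation that $t$ closed centers need only $t$ receivers. They discretize reassignment costs, which depend on the unknown receivers and must be measured against $\OPT$. We round directions of weights, which depend on neither. This is what lets one exchange replace the color coding and both guessing steps.

\section{FPT algorithm for \texorpdfstring{$\ell_p$}{lp}-socially fair clustering}\label{sec:fpt}
Fix $C$, $t$, and $\delta$ as in Theorem~\ref{thm:close}.

\subsection{Moving clients and rounding weights}
Let $\beta(u)$ be a nearest point of $C$ to the client $u$. For $x\in C$, let $W_i(x)=\sum_{u:\beta(u)=x}w_i(u)$. After each $u$ is moved to $\beta(u)$, the objective becomes
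\[
\val'(S)=\|d(\beta(\cdot),S)\|=\max_{i\in[\ell]}\Bigl(\sum_{x\in C}W_i(x)\,d(x,S)^p\Bigr)^{1/p}.
\]
Since $|d(u,S)-d(\beta(u),S)|\le d(u,C)$, every nonempty $S\subseteq X$ satisfies
\begin{equation}\label{eq:move}
|\val(S)-\val'(S)|\le\val(C).
\end{equation}
The next lemma is standard; compare \citet{GMMMO03} and \citet{AMS26}.

\begin{lemma}\label{lem:exists}
Some $S_0\subseteq C$ with $|S_0|=k$ has $\val'(S_0)\le2(\val(C)+\OPT)$.
\end{lemma}
\begin{proof}
Let $S_0$ be any $k$-subset of $C$ containing $\beta(C^*)$. If $x\in C$ and $o$ is its nearest point in $C^*$, then $d(x,S_0)\le d(x,o)+d(o,C)\le2d(x,o)$. Hence $\val'(S_0)\le2\val'(C^*)$. Now apply \eqref{eq:move} to $C^*$.
\end{proof}

Let $N=\ell\lceil1/\delta\rceil$. Define the \emph{mass} $a(x)$ and the \emph{type} $\tau(x)\in\mathbb R_{\ge0}^\ell$ of $x\in C$ by
\[
a(x)=\sum_{i=1}^{\ell}W_i(x),\qquad
\tau_i(x)=\frac1N\Bigl\lceil\frac{N\,W_i(x)}{a(x)}\Bigr\rceil,
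\]
with $\tau(x)=0$ if $a(x)=0$. The coordinates of $N\tau(x)$ are nonnegative integers with sum at most $N+\ell$. So the number of types is at most $\binom{N+2\ell}{\ell}\le\bigl(e(\lceil1/\delta\rceil+2)\bigr)^\ell\le(11/\delta)^\ell$. The rounded cost vector of $S$ is
\[
\Psi(S)=\sum_{x\in C}a(x)\,d(x,S)^p\,\tau(x)\in\mathbb R_{\ge0}^\ell .
\]
We have $W_i(x)\le a(x)\tau_i(x)\le W_i(x)+\frac1N\sum_jW_j(x)$. Multiply by $d(x,S)^p$, sum over $x$, and use $\ell/N\le\delta$ to get
\begin{equation}\label{eq:round}
\val'(S)^p\le\max_{i\in[\ell]}\Psi_i(S)\le(1+\delta)\val'(S)^p .
\end{equation}

\subsection{The exchange}
Let $A\subseteq C$ be the set of centers that are still open, with $|A|>k$. For $y\in A$, let $\nu(y)$ be a nearest point to $y$ in $A\setminus\{y\}$, and define the \emph{price} of $y$ as
\[
\pi(y)=a(y)\,d(y,\nu(y))^p.
\]
From each type, \emph{select} the $t+1$ points of $A$ of lowest price, or all of them if there are fewer. The list $L(A)$ consists of all selected points $y$ and their neighbors $\nu(y)$. Thus $|L(A)|\le2(t+1)(11/\delta)^\ell$.

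\begin{lemma}\label{lem:exchange}
For every $k$-set $S\subseteq A$, there are $y\in L(A)$ and a $k$-set $S'\subseteq A\setminus\{y\}$ with $\Psi(S')\le\Psi(S)$.
\end{lemma}
\begin{proof}
If $S$ misses a point of $L(A)$, take $S'=S$. Otherwise $L(A)\subseteq S$. Pick any $x\in A\setminus S$. It was not selected, so there are $t+1$ selected points of type $\tau(x)$ and price at most $\pi(x)$. Assign each of the $t$ points of $C\setminus S$ to a nearest point of $S$. One of those $t+1$ selected points, say $y$, has nothing assigned to it. Let $S'=(S\setminus\{y\})\cup\{x\}$.

Every $z\in C\setminus\{x,y\}$ lies in $S'$ or is assigned to a point of $S'$, so $d(z,S')\le d(z,S)$. The distance of $x$ falls from $d(x,S)\ge d(x,\nu(x))$ to $0$. The distance of $y$ rises from $0$ to at most $d(y,\nu(y))$, because $\nu(y)\in L(A)\setminus\{y\}\subseteq S'$. As $\tau(y)=\tau(x)$, we get
\[
\Psi(S')-\Psi(S)\le\bigl(\pi(y)-\pi(x)\bigr)\,\tau(x)\le0.\qedhere
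\]
\end{proof}

\subsection{Putting everything together}
\begin{proof}[Proof of Theorem~\ref{thm:close}]
Build a search tree with root $C$, in which a node $A$ with $|A|>k$ has the children $A\setminus\{y\}$ for $y\in L(A)$. Return a leaf minimizing $\val$. The tree has depth $t$, and each node takes polynomial time, so the bound on $|L(A)|$ gives the running time.

Start at the root with the set $S_0$ from Lemma~\ref{lem:exists} and apply Lemma~\ref{lem:exchange} $t$ times. We reach a leaf $S$ with $\Psi(S)\le\Psi(S_0)$. By \eqref{eq:round}, $\val'(S)\le(1+\delta)^{1/p}\val'(S_0)\le(1+\delta)\val'(S_0)$. By \eqref{eq:move} and Lemma~\ref{lem:exists},
\[
\val(S)\le\val(C)+\val'(S)\le\val(C)+2(1+\delta)\bigl(\val(C)+\OPT\bigr).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $C$ from Theorem~\ref{thm:gsv}, adding arbitrary centers if $|C|<k$. Apply Theorem~\ref{thm:close} with $t=|C|-k\le\ell$ and $\delta=\varepsilon/22$. For $c=5+2\sqrt6<10$, the approximation factor is
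\[
3c+2+2\delta(c+1)\le17+6\sqrt6+\varepsilon.
\]
Since $2(t+1)\le4^\ell$, the running time is at most $(44/\delta)^{\ell^2}n^{O(1)}$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem[Abbasi et~al.(2021)]{ABV21}
M.~Abbasi, A.~Bhaskara, and S.~Venkatasubramanian. Fair clustering via equitable group representations. In \emph{FAccT}, 2021.

\bibitem[Alon et~al.(1995)]{AYZ95}
N.~Alon, R.~Yuster, and U.~Zwick. Color-coding. \emph{J. ACM}, 42(4), 1995.

\bibitem[Anand et~al.(2026)]{AMS26}
A.~Anand, Y.~Makarychev, and L.~Shan. Socially fair clustering: Parameterized approximation and local search. arXiv preprint, August 2026.

\bibitem[Anthony et~al.(2010)]{AGGN10}
B.~Anthony, V.~Goyal, A.~Gupta, and V.~Nagarajan. A plant location guide for the unsure: Approximation algorithms for min-max location problems. \emph{Math. Oper. Res.}, 35(1), 2010.

\bibitem[Bhattacharya et~al.(2014)]{BCMN14}
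S.~Bhattacharya, P.~Chalermsook, K.~Mehlhorn, and A.~Neumann. New approximability results for the robust $k$-median problem. In \emph{SWAT}, 2014.

\bibitem[Bredereck et~al.(2020)]{BFNST20}
R.~Bredereck, P.~Faliszewski, R.~Niedermeier, P.~Skowron, and N.~Talmon. Mixed integer programming with convex/concave constraints: Fixed-parameter tractability and applications to multicovering and voting. \emph{Theor. Comput. Sci.}, 2020. arXiv:1709.02850.

\bibitem[Byrka et~al.(2020)]{BDMMW20}
J.~Byrka, S.~Dudycz, P.~Manurangsi, J.~Marcinkowski, and M.~W{\l}odarczyk. To close is easier than to open: Dual parameterization to $k$-median. arXiv:2011.08083, 2020.

\bibitem[Charikar et~al.(2002)]{CGTS02}
M.~Charikar, S.~Guha, \'E.~Tardos, and D.~B. Shmoys. A constant-factor approximation algorithm for the $k$-median problem. \emph{J. Comput. Syst. Sci.}, 65(1), 2002.

\bibitem[Chrobak et~al.(2006)]{CKY06}
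M.~Chrobak, C.~Kenyon, and N.~E. Young. The reverse greedy algorithm for the metric $k$-median problem. \emph{Inf. Process. Lett.}, 97(2), 2006.

\bibitem[Ghadiri et~al.(2021)]{GSV21}
M.~Ghadiri, S.~Samadi, and S.~Vempala. Socially fair $k$-means clustering. In \emph{FAccT}, 2021.

\bibitem[Ghadiri et~al.(2022)]{GSV22}
M.~Ghadiri, M.~Singh, and S.~Vempala. Constant-factor approximation algorithms for socially fair $k$-clustering. arXiv:2206.11210, 2022.

\bibitem[Goyal and Jaiswal(2023)]{GJ23}
D.~Goyal and R.~Jaiswal. Tight FPT approximation for socially fair clustering. \emph{Inf. Process. Lett.}, 2023. arXiv:2106.06755.

\bibitem[Guha et~al.(2003)]{GMMMO03}
S.~Guha, A.~Meyerson, N.~Mishra, R.~Motwani, and L.~O'Callaghan. Clustering data streams: Theory and practice. \emph{IEEE Trans. Knowl. Data Eng.}, 15(3), 2003.

\bibitem[Inamdar et~al.(2024)]{IJLSSU24}
T.~Inamdar, P.~Jain, D.~Lokshtanov, A.~Sahu, S.~Saurabh, and A.~Upasana. Satisfiability to coverage in presence of fairness, matroid, and global constraints. arXiv:2403.07328, 2024.

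\bibitem[Makarychev and Vakilian(2021)]{MV21}
Y.~Makarychev and A.~Vakilian. Approximation algorithms for socially fair clustering. In \emph{COLT}, 2021.

\bibitem[Marx(2008)]{Marx08}
D.~Marx. Parameterized complexity and approximation algorithms. \emph{Comput. J.}, 51(1), 2008.
\end{thebibliography}

\appendix
\section{\texorpdfstring{$\ell_p$}{lp}-Clustering: 9-approximation with \texorpdfstring{$k+\ell$}{k+l} centers}\label{sec:bicriteria}
This appendix is for readers who want a proof of Theorem~\ref{thm:main} that relies only on linear programming. The filtering step and the nearest-neighbor forest come from \citet{CGTS02}, as adapted to groups by \citet{MV21}. Counting the fractional coordinates of a vertex follows \citet{GSV22}. Combining the two makes iterative rounding unnecessary.

\begin{theorem}\label{thm:nine}
A set $C\subseteq F$ with $|C|\le k+\ell$ and $\val(C)\le9\OPT$ can be found in deterministic polynomial time.
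\end{theorem}

\begin{proof}
Consider the standard relaxation, with variables $x_{uc},y_c\ge0$ for $u\in X$ and $c\in F$, and constraints
\[
\sum_cx_{uc}=1,\qquad x_{uc}\le y_c,\qquad\sum_cy_c\le k.
\]
Let $R(u)=\bigl(\sum_cx_{uc}\,d(u,c)^p\bigr)^{1/p}$. Minimizing $\|R\|^p$ is a linear program. Fix an optimal solution; it satisfies $\|R\|\le\OPT$ and $d(u,F)\le R(u)$.

\paragraph{Filtering.}
Start with $V=\emptyset$ and scan the points $u\in X$ in nondecreasing order of $R(u)$. If some $v\in V$ has $d(u,v)\le4R(u)$, set $\sigma(u)=v$. Otherwise add $u$ to $V$ and set $\sigma(u)=u$. Then $R(\sigma(u))\le R(u)$ and $d(u,\sigma(u))\le4R(u)$ for all $u$, and
\begin{equation}\label{eq:separated}
d(v,v')>4\max\{R(v),R(v')\}\qquad\text{for distinct }v,v'\in V.
\end{equation}
It therefore suffices to find at most $k+\ell$ centers $C$ with $\|d(\sigma(\cdot),C)\|\le5\|R\|$. Let $\phi(v)$ be a nearest point of $F$ to $v$. If $|V|\le k$, then $C=\phi(V)$ works, so assume $|V|>k$.

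\paragraph{A fractional way to close centers.}
Let $\nu(v)$ be the nearest point to $v$ in $V\setminus\{v\}$, with ties broken by a fixed order on $V$. Put
\[
\rho(v)=d(v,\nu(v)),\qquad q_v=\sum_{c:\,d(v,c)\ge\rho(v)/2}x_{vc}.
\]
The open balls of radius $\rho(v)/2$ around the points $v\in V$ are disjoint, and the ball around $v$ has $y$-mass at least $1-q_v$. Hence $\sum_vq_v\ge|V|-k$. Moreover,
\begin{equation}\label{eq:lpcost}
(1-q_v)\,d(v,F)^p+q_v\,(\rho(v)/2)^p\le R(v)^p .
\end{equation}
Since $R(v)<\rho(v)/4$ by \eqref{eq:separated}, this gives $q_v\le1/2$.

The edges $\{v,\nu(v)\}$ form a forest. Indeed, on a cycle of length at least three, $\nu$ would map each vertex to the next one. The edge lengths could not increase along the cycle, so they would all be equal. The successor of the earliest vertex in the fixed order would then have chosen that vertex, a contradiction. Two-color the forest, and let $U$ be a color class with $\sum_{v\in U}2q_v\ge\sum_{v\in V}q_v\ge|V|-k$.

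For $v\in V$, define the affine function
\[
b_v(s)=(1-s)\,d(v,F)^p+s\,(5\rho(v)/4)^p,
\]
which is nondecreasing because $d(v,F)\le R(v)<\rho(v)/4$. Let $P$ be the polytope of all $z\in[0,1]^V$ that vanish outside $U$ and satisfy
\begin{equation}\label{eq:polytope}
\sum_{u\in X}w_i(u)\,b_{\sigma(u)}(z_{\sigma(u)})\le5^p\|R\|^p\qquad\text{for all }i\in[\ell].
\end{equation}
By \eqref{eq:lpcost}, $b_v(0)\le b_v(2q_v)\le2(5/2)^pR(v)^p\le5^pR(v)^p$. Since $R(\sigma(u))\le R(u)$, the vector equal to $2q_v$ on $U$ and to $0$ elsewhere lies in $P$.

\paragraph{Rounding.}
Compute a vertex $z$ of $P$ maximizing $\sum_vz_v$; this sum is at least $|V|-k$. Apart from bounds on single coordinates, $P$ has only $\ell$ constraints, so at most $\ell$ coordinates of $z$ are fractional. Hence $D=\{v:z_v=1\}$ has at least $|V|-k-\ell$ elements, and $C=\phi(V\setminus D)$ has at most $k+\ell$.

If $v\notin D$, then $d(v,C)^p=b_v(0)\le b_v(z_v)$. If $v\in D$, then $v\in U$, so $\nu(v)\notin U$ and $\phi(\nu(v))\in C$. In this case \eqref{eq:separated} gives $d(v,C)\le\rho(v)+R(\nu(v))\le5\rho(v)/4$, so again $d(v,C)^p\le b_v(z_v)$. Now \eqref{eq:polytope} yields $\|d(\sigma(\cdot),C)\|\le5\|R\|$, as required.
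\end{proof}

Using Theorem~\ref{thm:nine} in place of Theorem~\ref{thm:gsv} in the proof of Theorem~\ref{thm:main} gives a $(29+\varepsilon)$-approximation within the same running time.

\end{document}
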